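\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\def\endpf{\hfill$\blacksquare$\bigskip}

\title{Two swaps show that dense graphs are antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $m$ edges is {\em antimagic} if its edges can be numbered
$1,\ldots,m$ so that no two vertices see the same total on their incident
edges. Alon, Kaplan, Lev, Roditty and Yuster proved that minimum degree
$\Omega(\log n)$ forces an $n$-vertex graph to be antimagic. We give a short
proof of their theorem which uses only swaps of two labels and a union bound.
It shows that average degree at least $58$ is enough, provided there is no
isolated edge and at most one isolated vertex. The same proof allows arbitrary
distinct real labels and arbitrary vertex weights.\\
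{\bf AMS classification code:} 05C78
\end{abstract}

\section{Introduction}
Graphs are finite and have no loops or multiple edges. We regard an edge as a
set of two vertices, and write $d(x)$ for the degree of $x$.
A {\em labeling} of a graph with $m$ edges is a bijection $\sigma$ from its
edge set onto $\{1,\ldots,m\}$, and the {\em sum} at a vertex $x$ is
$w_\sigma(x)=\sum_{e\ni x}\sigma(e)$. The graph is {\em antimagic} if some
labeling gives different sums to different vertices.
The subject begins with a conjecture of Hartsfield and Ringel \cite{HaRi}.
\begin{conj}
\label{c1}
All connected graphs on three or more vertices are antimagic.
\end{conj}
Alon, Kaplan, Lev, Roditty and Yuster \cite{AKLRY} confirmed it for dense
graphs, and our purpose is to give a simple proof of their result.
\begin{theorem}
\label{t1}
For some absolute constant $C$, all $n$-vertex graphs of minimum degree at
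least $C\log n$ are antimagic.
\end{theorem}
Their argument pairs up the edges, shows by a character sum estimate that
random swaps within the pairs spread out each vertex sum, and then applies the
Local Lemma. Two strengthenings, with longer proofs, followed.
Eccles \cite{Ec} showed that average degree $4182$ suffices if there is no
isolated edge and at most one isolated vertex. He uses cores, dominating sets,
star forests and congruences to two coprime moduli. Deng and Yu \cite{DeYu}
recently showed that minimum degree $7$ suffices. They use a reserved star
forest, a polynomial degree bound for permutation sums, Hall's difference
theorem and a lattice-path lemma. We prove the following from first principles.
\begin{theorem}
\label{t2}
Let $G$ have $n$ vertices and $m\geq 29n$ edges. If $G$ has no isolated edge
and at most one isolated vertex, then $G$ is antimagic.
\end{theorem}
Theorem \ref{t1} follows with $C=58/\log 2$: the case $n=1$ is trivial, and for
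$n\geq 2$ all degrees are at least $58$. Theorem \ref{t2} is Eccles's theorem
with $58$ in place of $4182$. It does not imply the theorem of Deng and Yu.

The proof occupies Sections 2 and 3. We take a labeling with as few equal sums
as possible, and try to separate two equal sums by swapping the label of a fixed
edge $e$ with that of another edge $f$. Few choices of $f$ cause trouble at an
end of $e$. A second swap shows that, on average over the extremal labelings,
few cause trouble at an end of $f$ either.

Some ingredients are familiar. Labels are swapped in both \cite{AKLRY} and
\cite{Ec}. The count in Lemma \ref{l22}(ii) is a variant of the greedy
observation that an end of an edge rules out fewer than $n$ labels for it
(see \cite[Section 3]{Ec}). Counting a local change in both directions is the
standard switching method, which Erd\H{o}s and Spencer \cite{ErSp} applied to
random permutations in their work on Latin transversals. We have not seen these
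ideas applied to the family of extremal labelings before.

In Section 4 we observe that the values of the labels are irrelevant, and that
the vertices may carry weights, as in the setting of Matamala and Zamora
\cite{MaZa}.
\begin{theorem}
\label{t3}
Let $G=(V,E)$ be as in Theorem \ref{t2}, let $L$ be a set of $m$ real numbers,
and let $a:V\to\mathbb{R}$. Then there is a bijection $\sigma:E\to L$ for which
the $n$ numbers $a(x)+\sum_{e\ni x}\sigma(e)$ are distinct.
\end{theorem}

\section{Two lemmas on swaps}
Fix a graph with $n$ vertices. A {\em tie} of a labeling is a pair of distinct
vertices with the same sum. For edges $f$ and $g$, let $\sigma^{fg}$ be the
labeling obtained from $\sigma$ by swapping the labels of $f$ and $g$ (so
$\sigma^{ff}=\sigma$). A tie of $\sigma^{fg}$ is {\em new} if it is not a tie
of $\sigma$. If $x\in f\setminus g$ and $z\neq x$, then
\begin{equation}
\label{e1}
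w_{\sigma^{fg}}(x)-w_{\sigma^{fg}}(z)
= w_\sigma(x)-w_\sigma(z)+c\,\bigl(\sigma(g)-\sigma(f)\bigr),
\qquad c=1-{\bf 1}_{z\in f}+{\bf 1}_{z\in g}.
\end{equation}

\begin{lemma}
\label{l21}
If $x\in f\setminus g$ and $z\notin f$, then $\{x,z\}$ is not a tie of both
$\sigma$ and $\sigma^{fg}$.
\end{lemma}
{\bf Proof}\,
In (\ref{e1}) we have $c\geq 1$ and $\sigma(g)\neq\sigma(f)$. \endpf

We say that a vertex $x$ {\em spoils} the ordered pair $(f,g)$ in $\sigma$ if
$x\in f\setminus g$ and $x$ belongs to a new tie of $\sigma^{fg}$.

\begin{lemma}
\label{l22}
Let $\sigma$ be any labeling.

\noindent
(i) If $\sigma^{fg}$ has a new tie, then an end of $f$ spoils $(f,g)$ or an end
of $g$ spoils $(g,f)$ in $\sigma$.

\noindent
(ii) Given an edge $f$ and an end $x$ of $f$, there are fewer than $2n$ edges
$g$ such that $x$ spoils $(f,g)$ in $\sigma$.
\end{lemma}
{\bf Proof}\,
(i) Some vertex of the new tie has changed its sum, and so lies in exactly one
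of $f$ and $g$.

(ii) Suppose $x$ spoils $(f,g)$, with new tie $\{x,z\}$. There are $2(n-1)$ ways
to specify $z$ and whether $z\in g$, and this information determines $c$. By
(\ref{e1}),
$$
c\,\bigl(\sigma(g)-\sigma(f)\bigr)=w_\sigma(z)-w_\sigma(x)\neq 0,
$$
so it also determines $\sigma(g)$, and hence $g$. \endpf

\section{Proof of Theorem \ref{t2}}
Suppose that $G$ is not antimagic. We reach a contradiction in four phases.

\medskip
{\bf Phase 1: The extremal labelings.}
Choose a labeling with the fewest ties, and let $\Omega$ be the set of all
labelings having exactly the same set of ties. By minimality,
\begin{equation}
\label{e2}
\mbox{if $\sigma\in\Omega$ and $\sigma^{fg}\notin\Omega$, then $\sigma^{fg}$
has a new tie.}
\end{equation}
Fix one of the common ties $\{u,v\}$. The vertices $u,v$ are not both isolated
and do not form an isolated edge, so some edge contains exactly one of them. Fix
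such an edge $e$, say with $v\in e$ and $u\notin e$.

Let $\sigma\in\Omega$. For each of the more than $m-n$ edges $f$ not containing
$v$, Lemma \ref{l21} shows that $\{u,v\}$ is not a tie of $\sigma^{ef}$. By
(\ref{e2}), $\sigma^{ef}$ has a new tie. By Lemma \ref{l22}(ii), there are fewer
than $4n$ edges $f$ for which an end of $e$ spoils $(e,f)$. Hence, by Lemma
\ref{l22}(i),
\begin{equation}
\label{e3}
\mbox{more than $m-5n$ edges $f$ have an end that spoils $(f,e)$ in $\sigma$.}
\end{equation}

\medskip
{\bf Phase 2: A random choice.}
Choose a vertex $y$ with probability $d(y)/2m$, and then two edges $f,h$ at $y$,
uniformly and independently. Independently of these and of each other, choose a
uniform edge $g$ of $G$ and a uniform $\sigma\in\Omega$. Each of $(y,f)$ and
$(y,h)$ is uniform among the $2m$ incident vertex-edge pairs. In particular,
$(h,g)$ is uniform among the $m^2$ ordered pairs of edges.

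Let $S$ be the event that $y$ spoils $(f,e)$ in $\sigma$. By (\ref{e3}),
\begin{equation}
\label{e4}
\Pr[S]>\frac{m-5n}{2m}.
\end{equation}
When $S$ holds, let $z$ be the first vertex, in some fixed order, that is tied
with $y$ in $\sigma^{ef}$. Both $S$ and $z$ depend only on $\sigma$, $y$ and $f$.

\medskip
{\bf Phase 3: Four unlikely events.}
Put $\tau=\sigma^{hg}$, and consider the following events.

\smallskip\noindent
$B_1$: {\em $S$ holds, and $h=f$ or $h=\{y,z\}$.}
Given $\sigma,y,f$, this has probability at most $2/d(y)$. Thus
$$
\Pr[B_1]\leq\sum_{y:\,d(y)>0}\frac{d(y)}{2m}\cdot\frac{2}{d(y)}\leq\frac nm.
$$

\noindent
$B_2$: {\em $y\in g$ or $g=e$.}
As $d(y)+1\leq n$, we have $\Pr[B_2]\leq n/m$.

\smallskip\noindent
$B_3$: {\em $\tau\notin\Omega$.}
By (\ref{e2}) and Lemma \ref{l22}(i), this requires that an end of $h$ spoils
$(h,g)$ or an end of $g$ spoils $(g,h)$ in $\sigma$. For each $\sigma$, Lemma
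\ref{l22}(ii) shows that each alternative holds for at most $m\cdot2\cdot2n$
pairs $(h,g)$. Thus $\Pr[B_3]\leq 8n/m$.

\smallskip\noindent
$B_4$: {\em $\tau\in\Omega$, and $y$ spoils $(h,g)$ in $\tau^{ef}$.}
For fixed $y,f,h,g$ the map $\sigma\mapsto\tau$ is injective. So the number of
$\sigma\in\Omega$ for which $B_4$ holds is at most the number of
$\rho\in\Omega$ such that $y$ spoils $(h,g)$ in $\rho^{ef}$. As $\sigma$ is
uniform in $\Omega$, this gives
$$
\Pr[B_4]\leq\Pr[\,y\mbox{ spoils }(h,g)\mbox{ in }\sigma^{ef}\,]\leq\frac{2n}{m}.
$$
The last step is Lemma \ref{l22}(ii) for the labeling $\sigma^{ef}$, since $g$ is
uniform given $\sigma,y,f,h$.

\medskip
{\bf Phase 4: The event $S$ implies one of the four.}
Suppose that $S$ holds and that $B_1,B_2,B_3$ fail. Then $y$ lies in $f$ and $h$
but in neither $e$ nor $g$. Moreover $f\neq h$ and $e\neq g$, so the four edges
are distinct and the two swaps commute. In other words, swapping the labels of
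$h$ and $g$ turns $\tau^{ef}$ into $\sigma^{ef}$. Now $\{y,z\}$ is a tie of
$\sigma^{ef}$, while $y\in h\setminus g$ and $z\notin h$. By Lemma \ref{l21} it
is not a tie of $\tau^{ef}$. Therefore $y$ spoils $(h,g)$ in $\tau^{ef}$. Since
$\tau\in\Omega$, the event $B_4$ holds.

Combining this with (\ref{e4}), we obtain
$$
\frac{m-5n}{2m}<\Pr[S]\leq\sum_{i=1}^4\Pr[B_i]\leq\frac{12n}{m}.
$$
Hence $m<29n$, a contradiction. This proves Theorem \ref{t2}, and with it
Theorem \ref{t1}. \endpf

\section{Proof of Theorem \ref{t3}}
Let a labeling now be a bijection $\sigma:E\to L$, and put
$w_\sigma(x)=a(x)+\sum_{e\ni x}\sigma(e)$. A swap changes each sum by the same
expression as before, so (\ref{e1}) still holds. The only property of the labels
used in Sections 2 and 3 is that they are distinct. Both sections therefore
apply word for word, and give a labeling with no ties. \endpf

\end{document}
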